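# Subspace Embeddings for All Acyclic Joins in Linear Input-Sparsity Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jayaram, Samadian, Woodruff and Ye compute an $\ell_2$ subspace embedding of a join of two tables in time $\tilde O((z+d^5)/\varepsilon^2)$, where $z$ is the sparse input size and $d$ is the number of columns. We give an algorithm for every acyclic join. For constant $\varepsilon$ and up to $d$ tables, it takes time $O(z+d^{\omega+\eta})$ for any fixed $\eta>0$ and returns $O(d\log d)$ reweighted rows of the join. The coefficient of $z$ does not depend on the accuracy, the number of tables, the size of the join, or the condition number. The method extends to $\ell_p$ for every fixed $p\ge1$.

## 1. Setting and results

### 1.1 The input

Let $T_1,\dots,T_m$ be tables with $n$ tuples in total. Their join is acyclic, and we are given a rooted join tree, numbered so that parents precede children. Each of the $d$ feature columns is assigned to one table. A tuple $t$ thus has a feature vector $a_t\in\mathbb R^d$, and different tables use disjoint coordinates.

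A *result* $r$ is a consistent choice of one tuple from each table. The join matrix $J\in\mathbb R^{N\times d}$ has one row $J_r=\sum_{t\in r}a_t$ for each result. We write rows as column vectors. The number $N$ can be exponential in $m$.

Partition each non-root table into *groups* according to the attributes it shares with its parent. The root table is a single group. A tuple $t$ lies in a group $g(t)$. It also points to a set $\mathrm{ch}(t)$ of matching groups, one (possibly empty) in each child table. These pointers are found by hashing the join keys, and we regard them as part of the input. The input size is
$$z=\sum_t\bigl(1+|\mathrm{ch}(t)|+\mathrm{nnz}(a_t)\bigr).$$
For bounded $m$, we have $z=O(n+\sum_i\mathrm{nnz}(T_i))$.

An *$\varepsilon$-coreset for $\ell_p$* is a list of results $r_i$ with weights $\lambda_i>0$ such that
$$\sum_i\lambda_i|\langle J_{r_i},x\rangle|^p=(1\pm\varepsilon)\|Jx\|_p^p\qquad\text{for all }x\in\mathbb R^d .$$
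The rows $\lambda_i^{1/p}J_{r_i}$ then form a subspace embedding $SJ$.

As in [JSWY21], we count exact real operations. Arithmetic, comparisons, powers, and uniform or Gaussian samples have unit cost. We make no claim about bit complexity. Throughout, $\varepsilon\in(0,1/2]$, and $\omega>2$ is any constant such that $d\times d$ matrices can be multiplied in time $O(d^\omega)$. The notation $\tilde O$ hides powers of $\log(zd/\varepsilon)$, but not of $\log N$. Hidden constants depend only on $p$, $\eta$ and $\omega$.

### 1.2 Previous results

Jayaram, Samadian, Woodruff and Ye [JSWY21] gave input-sparsity $\ell_2$ embeddings for two tables. They note that, without regularization, their algorithm for more tables does not improve on computing $J^\top J$ exactly by aggregate queries [ANN+18].

Later, Olteanu, Vortmeier and Živanović [OVŽ22] reduced any fixed acyclic join, in time $O(nd)$, to an $O(n)\times d$ matrix with the same Gram matrix. That matrix is generally dense, and a standard fast sketch can be applied to it.

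| Source | Joins | Time | Rows |
|---|---|---|---|
| [JSWY21] | two tables | $\tilde O((nd+d^3)/\varepsilon^2)$ | $\tilde O(d^2/\varepsilon^2)$ |
| [JSWY21] | two tables | $\tilde O((z+d^5)/\varepsilon^2)$ | $\tilde O(d^4/\varepsilon^2)$ |
| [OVŽ22] and a fast sketch | fixed acyclic | $\tilde O(nd)$ | $\tilde O(d/\varepsilon^2)$ |
| **Theorem 1** (shown for $m\le d$) | all acyclic | $O(z+(d^\omega+d^2/\varepsilon^2)^{1+\eta})$ | $O(d\log d/\varepsilon^2)$ |
| **Theorem 3** | two tables | $\tilde O(z/\varepsilon+d^2/\varepsilon^2)$ | $O(d\log d/\varepsilon^2)$ |

When $z=\Theta(nd)$, the third line is already nearly linear. But $nd$ can be of order $zd$. This happens with one-hot features, or when a long narrow table is joined to short wide ones.

For $p\ne2$, fast algorithms are known for Kronecker products and all-pairs differences [DJS+19]. They are also known for matrices $A$ for which the whole vector $Ax$ can be computed quickly [SW19], which a large join does not allow. The relational coresets of [CYHD22] have additive error. I know of no earlier input-sparsity embedding for general joins of three tables when $p=2$, or of two tables when $p\neq2$.

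### 1.3 New results

**Theorem 1.** Fix $\eta>0$. For any acyclic join, an $\varepsilon$-coreset for $\ell_2$ with $O(\varepsilon^{-2}d\log(2d))$ rows can be computed, with probability at least $9/10$, in time
$$O\Bigl(z+\bigl(d^\omega+d(d+m)/\varepsilon^2\bigr)^{1+\eta}\Bigr).$$
It can also be computed in time $\tilde O(z+d^\omega+d(d+m)/\varepsilon^2)$.

Note that $m\le d$ whenever each table contributes a column.

**Theorem 2.** Fix $p\in[1,\infty)$ and $\eta>0$. Put
$$s=\frac{d^{\max(1,p/2)}}{\varepsilon^2},\qquad \mu=\begin{cases}m&p=2,\\ m^{\max(2,p)}&p\ne2,\end{cases}\qquad B=d^\omega+s(d+\mu).$$
For any acyclic join, an $\varepsilon$-coreset for $\ell_p$ with $\tilde O(s)$ rows can be computed, with probability at least $9/10$, in time $O(z+B^{1+\eta})$. It can also be computed in time $\tilde O(z+B)$.

Thus $\ell_p$ regression over a join, with any constraints or nonnegative regularizer, reduces to an explicit instance with $\tilde O(s)$ rows.

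For two tables, the $d^\omega$ term can be removed if the embedding need not consist of rows of $J$.

**Theorem 3.** For two tables, a matrix $J'$ with at most $n$ rows, $O(z\log z)$ nonzeros and $J'^\top J'=J^\top J$ can be computed deterministically in time $O(z\log z)$. Hence an $\ell_2$ embedding with $O(\varepsilon^{-2}d\log(2d))$ rows can be computed, with probability at least $9/10$, in time $\tilde O(z/\varepsilon+d^2/\varepsilon^2)$.

**Corollary 4 (least squares).** Let the join be acyclic with $m\le d$. Let $A$ consist of some columns of $J$, and let $b$ be a column of $J$. With probability at least $9/10$, one can find $\hat x$ with $\|A\hat x-b\|_2\le(1+\varepsilon)\min_x\|Ax-b\|_2$ in time
$$O\Bigl(d^{\omega+\eta}+(z+d^2)\Bigl(1+\frac{\log(1/\varepsilon)}{\log z}\Bigr)\Bigr).$$
For $\varepsilon=z^{-O(1)}$, this is $O(z+d^{\omega+\eta})$.

**Corollary 5 (cyclic joins).** Fix any hypergraph of join attributes, with submodular width $\mathrm{subw}$. An $\varepsilon$-coreset for $\ell_2$ with $\tilde O(d/\varepsilon^2)$ rows can be computed, with probability at least $9/10$, in time $\tilde O(n^{\mathrm{subw}}+\sum_i\mathrm{nnz}(T_i)+d^\omega+d^2/\varepsilon^2)$. Here the hidden constants also depend on the hypergraph.

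### 1.4 Method and credit

The proof has three steps.

1. After $O(z)$ preprocessing for a vector $x$, we can sample results according to $|\langle J_r,x\rangle|^p$ (Section 3). For $p=2$ this extends the two-table sampler of [JSWY21].
2. Choosing a random representative in every group gives an implicit matrix with only $n$ rows that approximates $J$ within polynomial factors (Section 4). This step removes all dependence on $N$ and on the condition number.
3. A regularized Lewis iteration improves the approximation by a small power of the input size in each round, so constantly many rounds suffice (Sections 5 and 6).

Several ingredients come from earlier work. The elimination procedure in Lemma 8 adapts [Cla95, CLM+15]. It uses matrix-vector access as in [SW19] and a Gaussian kernel test as in [JSWY21]. Sampling along a decreasing sequence of regularizers appears in [LMP13, KLM+14, WZ20, JLLS23]. Estimating scores with constantly many Gaussian vectors appears in [LMP13, CLM+15]. The Lewis fixed-point iteration is due to Cohen and Peng [CP15].

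## 2. Preliminaries

Let $Z=\max(Z_0,\,z+d+1/\varepsilon)$, where $Z_0$ is a sufficiently large constant. The algorithm has a parameter $\rho\in[2,Z]$. Put
$$L=\lceil\log Z/\log\rho\rceil,\qquad \delta=\frac1{6\rho},\qquad \bar W=\delta^{-p/2}d.$$
Exponents written $O(1)$ are explicit constants depending only on $p$.

For $Q\succ0$, write $\|x\|_Q^2=x^\top Qx$ and
$$\ell_r(Q)=(J_r^\top Q^{-1}J_r)^{1/2},\qquad W(Q)=\sum_r\ell_r(Q)^p,\qquad F(Q)=\sum_{r:J_r\ne0}\ell_r(Q)^{p-2}J_rJ_r^\top .$$
Then $W(Q)=\operatorname{tr}(Q^{-1}F(Q))$, and $J_rJ_r^\top\preceq\ell_r(Q)^2Q$ by Cauchy–Schwarz.

### 2.1 Cited facts

**(F1)** [BH74, IMH82] Given a positive semidefinite $d\times d$ matrix $H$, one can find in time $\tilde O(d^\omega)$ a column basis of $H$ and an invertible $P$ with $P^\top HP=\operatorname{diag}(I,0)$.

**(F2)** (Matrix Bernstein [Tro15].) Let $X_i$ be independent $d\times d$ matrices with $0\preceq X_i\preceq aI$ and $\sum_i\mathbb EX_i\preceq I$. For $0<\theta\le1$,
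$$\Pr\Bigl[\bigl\|\textstyle\sum_i(X_i-\mathbb EX_i)\bigr\|>\theta\Bigr]\le2d\,e^{-\theta^2/(3a)}.$$

**(F3)** [CP15, Corollary 3.4 and Theorem 7.1; (F2) for $p=2$.] Let $1\le p\le2$ and let $J$ have full column rank. There is $Q_*\succ0$ with $F(Q_*)=Q_*$. The numbers $w_r^*=\ell_r(Q_*)^p$ are the Lewis weights. There is also a constant $C\geq1$ with the following property. Draw $K$ independent results from a distribution $q$ satisfying
$$Kq_r\ge C\varepsilon^{-2}\ln^C(2Kd/\varepsilon)\,w_r^*\qquad\text{for all }r,$$
and give result $r$ the weight $1/(Kq_r)$. This is an $\varepsilon$-coreset with probability at least $0.99$.

**(F4)** [GR07, Theorem 3, for subspaces of $L_p$.] Let $p\ge2$ and $M\ge3$. Let $X_1,\dots,X_M$ be independent copies of a random vector $X$ with $\|X\|_2\le\kappa$. Put $f(y)=\mathbb E|\langle X,y\rangle|^p$, and suppose $\|y\|_2^p\le D^pf(y)$ for all $y$. Then
$$\mathbb E\sup_{f(y)\le1}\Bigl|\frac1M\sum_i|\langle X_i,y\rangle|^p-f(y)\Bigr|\le\Lambda^2+\Lambda,\qquad \Lambda^2=C_p\frac{(D\kappa)^p\ln^2M}{M}.$$

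**(F5)** [CLM+15] For an explicit matrix $A$ with $d$ columns, an $\varepsilon$-coreset for $\ell_2$ with $O(\varepsilon^{-2}d\log(2d))$ rows can be found, with probability $0.99$, in time $\tilde O(\mathrm{nnz}(A)+d^\omega+d^2/\varepsilon^2)$.

### 2.2 Counting and uniform sampling

The following dynamic program is standard; see, for example, [ZCL+18].

A *completion* of a tuple $t$ consists of $t$ and a completion of each group in $\mathrm{ch}(t)$. A completion of a group is a completion of one of its tuples. The results are the completions of the root group. The numbers of completions satisfy
$$N(t)=\prod_{g\in\mathrm{ch}(t)}N(g),\qquad N(g)=\sum_{t\in g}N(t).$$

A *context* of $g$ is a consistent choice of tuples outside the subtree of its table that points to $g$. We will repeatedly use the following product structure:

> The results passing through $g$ are exactly the pairs consisting of a context of $g$ and a completion of $g$.

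Let $c_t$ and $c_g$ count the results through $t$ and $g$. The root group has $c_g=N$. Any other group has $c_g=\sum_{t':g\in\mathrm{ch}(t')}c_{t'}$. For $t\in g$ with $N(t)>0$, we have $c_t=c_g\pi(t)$, where $\pi(t)=N(t)/N(g)$. All these numbers take $O(z)$ time to compute. We delete the tuples and groups that lie in no result. If $N=0$, we return the empty coreset.

To draw a uniform completion, choose tuples from the top down according to $\pi$. To draw a uniform context of $g$, choose a tuple $t'$ pointing to $g$ with probability $c_{t'}/c_g$, complete its other child groups uniformly, and recursively draw a context of $g(t')$.

With prefix sums built in $O(z)$ time, we can therefore draw a uniform result containing any given tuple in time $O(m\log z)$.

## 3. Sampling according to one linear form

**Lemma 6.** For each $x\in\mathbb R^d$ there are numbers $v_r\ge|\langle J_r,x\rangle|^p$ with
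$$V:=\sum_rv_r=O(\mu/m)\,\|Jx\|_p^p$$
and the following properties. After $O(z)$ preprocessing, $V$ is known, and $v_r$ and $\langle J_r,x\rangle$ can be evaluated in time $O(m)$. If $V>0$, a result can be drawn with probability $v_r/V$ in time $O(m\log z)$.

*Proof.* Let $r=(t_1,\dots,t_m)$ be a uniform result, and let $X=\langle J_r,x\rangle$. For a tuple or a group, let $\alpha$ and $\beta$ be the mean and variance of the sum of $\langle a_t,x\rangle$ over a uniform completion. They are computed bottom-up in time $O(z)$:
$$\alpha(t)=\langle a_t,x\rangle+\sum_{g\in\mathrm{ch}(t)}\alpha(g),\qquad \beta(t)=\sum_{g\in\mathrm{ch}(t)}\beta(g),$$
$$\alpha(g)=\sum_{t\in g}\pi(t)\alpha(t),\qquad \beta(g)=\sum_{t\in g}\pi(t)\bigl(\alpha(t)^2+\beta(t)\bigr)-\alpha(g)^2 .$$

Put $e_t=\alpha(t)$ for root tuples and $e_t=\alpha(t)-\alpha(g(t))$ otherwise. Let $\mathbb E_i$ denote expectation conditioned on $t_1,\dots,t_i$. Let $D_1=\mathbb E_1$ and $D_i=\mathbb E_i-\mathbb E_{i-1}$ for $i>1$.

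For $i>1$, revealing $t_i$ replaces $\alpha(g(t_i))$ by $\alpha(t_i)$ in the conditional mean of $X$. Hence $D_iX=e_{t_i}$ for all $i$, and $X=\sum_{t\in r}e_t$. Orthogonality of martingale differences gives
$$\|Jx\|_2^2=\sum_tc_te_t^2.\tag{1}$$

*Case $p\ne2$.* Put $v_r=m^{p-1}\sum_{t\in r}|e_t|^p$. By Hölder's inequality, $v_r\ge|\langle J_r,x\rangle|^p$. Also
$$V=m^{p-1}\sum_tc_t|e_t|^p=m^{p-1}N\sum_i\mathbb E|D_iX|^p.$$
To sample, choose $t$ with probability proportional to $c_t|e_t|^p$, and then draw a uniform result containing $t$.

The linear map $f\mapsto(D_if)_{i\le m}$ from $L_p$ to $\ell_p(L_p)$ has norm at most $2m$, $1$ and $2$ for $p=1$, $2$ and $\infty$, respectively. By Riesz–Thorin interpolation,
$$\sum_i\mathbb E|D_iX|^p\le\begin{cases}(2m)^{2-p}\,\mathbb E|X|^p&p\le2,\\ 2^{p-2}\,\mathbb E|X|^p&p\ge2.\end{cases}$$
Thus $V=O(m^{\max(1,p-1)})\|Jx\|_p^p$, as required.

*Case $p=2$.* Put $v_r=\langle J_r,x\rangle^2$, so that $V$ is given by (1). Choose $t_1,\dots,t_m$ in order. At step $i$, the group $g$ from which $t_i$ must come is known. Choose $t\in g$ with probability
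$$\pi(t)\,\frac{\mathbb E[X^2\mid t_1,\dots,t_{i-1},\,t_i=t]}{\mathbb E[X^2\mid t_1,\dots,t_{i-1}]}.$$
The product of these probabilities telescopes to $v_r/V$.

Given $t_1,\dots,t_{i-1}$, the contribution to $X$ from outside the subtree of table $i$ is independent of the completion of $g$. Let its mean and variance be $a$ and $b$. They are sums of contributions from chosen tuples and pending groups, so they can be maintained in $O(m)$ total time. The numerator above is
$$(a^2+b)+2a\,\alpha(t)+\bigl(\alpha(t)^2+\beta(t)\bigr).$$
Store, in each group, the prefix sums of $\pi$, $\pi\alpha$ and $\pi(\alpha^2+\beta)$. Any prefix sum of the sampling probabilities can then be evaluated in constant time. Binary search finds $t_i$ in time $O(\log z)$. ∎

## 4. A first approximation

### 4.1 Random representatives

Independently for each group $g$, choose a representative $\sigma(g)\in g$ according to $\pi$. Define
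$$\phi(t)=a_t+\sum_{g\in\mathrm{ch}(t)}\phi(g),\qquad \phi(g)=\phi(\sigma(g)).$$
Put $b_t=\phi(t)$ for root tuples and $b_t=\phi(t)-\phi(g(t))$ otherwise. Let $R$ be the matrix with rows $c_t^{1/p}b_t$. It has at most $z$ rows.

The matrix $R$ may be dense, and we never form it. A product $Rx$ takes $O(z)$ time, by applying the recurrences to inner products with $x$. A single row takes $O(d+m)$ time: following representatives visits at most one tuple per table, and the tables use disjoint coordinates.

**Lemma 7.** With probability at least $1-1/Z$, for all $x$,
$$m^{-1}\|Jx\|_p\le\|Rx\|_p\le2mdZ\,\|Jx\|_p.$$

*Proof.* For each result $r$, the terms $\phi(g)$ cancel in $\sum_{t\in r}b_t$, so this sum equals $J_r$. By Hölder's inequality,
$$\|Jx\|_p^p\le m^{p-1}\sum_r\sum_{t\in r}|\langle b_t,x\rangle|^p=m^{p-1}\|Rx\|_p^p.$$
This proves the lower bound for every choice of representatives.

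For the upper bound, first fix $x$. The vectors $\phi(t)$ and $\phi(g)$ are distributed as the feature sums of uniform completions of $t$ and $g$. Let $t\in g$ be a non-root tuple, and let $o$ be the feature sum of an independent uniform context of $g$.

By the product structure, $o+\phi(t)$ is the row of a uniform result through $t$, and $o+\phi(g)$ is the row of a uniform result through $g$. Their difference is $b_t$. Hence
$$\mathbb E|\langle b_t,x\rangle|^p\le2^{p-1}\Bigl(\frac1{c_t}\sum_{r\ni t}|\langle J_r,x\rangle|^p+\frac1{c_g}\sum_{r\text{ through }g}|\langle J_r,x\rangle|^p\Bigr).$$
Multiply by $c_t$ and sum over one table. Since $\sum_{t\in g}c_t=c_g$, the right side sums to $2^p\|Jx\|_p^p$. The root table contributes exactly $\|Jx\|_p^p$ in expectation. Therefore
$$\mathbb E\|Rx\|_p^p\le2^pm\,\|Jx\|_p^p.\tag{2}$$

Applying (2) to a basis of $\ker J$ shows that $\ker J\subseteq\ker R$ almost surely. Take an Auerbach basis $(Jx_i)_i$ of the column space of $J$ in the $\ell_p$ norm. That is, $\|Jx_i\|_p=1$, and $Jx=\sum_i\xi_iJx_i$ implies $|\xi_i|\le\|Jx\|_p$. Then, for all $x$,
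$$\|Rx\|_p\le\|Jx\|_p\sum_i\|Rx_i\|_p.$$
By (2) and Jensen's inequality, the last sum has expectation at most $2md$. Markov's inequality finishes the proof. ∎

### 4.2 An explicit quadratic form

**Lemma 8.** In time $O(Lz)+\tilde O(\rho(d^\omega+dm))$, with probability $1-O(L/Z)$, one can compute $H$ such that
$$Z^{-O(1)}R^\top R\preceq H\preceq Z^{O(1)}R^\top R.$$

*Proof.* Initially all rows of $R$ are *active*. Let $K=\lceil4d\rho\rceil$. Perform the following round $2L$ times, stopping early if no active row remains.

1. Draw $K$ active rows uniformly with replacement. Let $H_j$ be their Gram matrix.
2. Use (F1) to find an invertible $P=[P_1\ P_2]$ with $P^\top H_jP=\operatorname{diag}(I,0)$, the blocks matching.
3. Draw standard Gaussian vectors $\xi_1,\xi_2$. Deactivate each active row $b$ with $\langle b,P_2\xi_2\rangle=0$ and $|\langle b,P_1\xi_1\rangle|\le Z$.

Return $H=\sum_jH_j$. Step 3 uses two products with $R$, so the time bound holds. Clearly $H\preceq2LK\,R^\top R$.

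For $\lambda>0$, we have $bb^\top\preceq\lambda H_j$ if and only if $P_2^\top b=0$ and $\|P_1^\top b\|_2^2\le\lambda$. This has two consequences.

- If $bb^\top\preceq H_j$, then $b$ stays active with probability at most $Z^{-2}$, by Chebyshev's inequality.
- If $bb^\top\not\preceq Z^6H_j$, then $b$ is deactivated with probability at most $Z^{-2}$. Here we use that a standard Gaussian lies in $[-a,a]$ with probability at most $a$.

Next consider any $K+1$ vectors with Gram matrix $\Gamma$. Their leverage scores $b^\top\Gamma^+b$ sum to at most $d$, so at most $2d$ of these scores exceed $1/2$. Every other vector satisfies $bb^\top\preceq\Gamma/2$, and hence $bb^\top\preceq\Gamma-bb^\top$. By exchangeability, a fresh uniform active row violates $bb^\top\preceq H_j$ with probability at most $2d/(K+1)$.

Each round therefore multiplies the expected number of active rows by at most $1/(2\rho)+Z^{-2}\le1/\rho$. Some row survives all rounds with probability at most $Z\rho^{-2L}\le1/Z$.

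There are at most $2LZ$ tests. By a union bound, except with probability $2L/Z$, every deactivated row satisfies $bb^\top\preceq Z^6H$. Summing over the rows gives $R^\top R\preceq Z^7H$. ∎

Assume that Lemmas 7 and 8 succeed. Then $\ker H=\ker J$, so a column basis of $H$ indexes a column basis of $J$. Being a coreset depends only on the column space, so we delete all other columns. If none remain, we return the empty coreset. From now on, $J$ has full column rank and $d$ denotes that rank.

Since $R$ has at most $Z$ rows, $\|Rx\|_2$ and $\|Rx\|_p$ agree within a factor $\sqrt Z$. Multiplying $H$ by a fixed power of $Z$ therefore gives $Q_0\succ0$ with
$$Z\|Jx\|_p\le\|x\|_{Q_0}\le Z^{O(1)}\|Jx\|_p\qquad\text{for all }x.\tag{3}$$

Let $P^\top Q_0P=I$, and let $x_1,\dots,x_d$ be the columns of $P$. Then $\ell_r(Q_0)=\|P^\top J_r\|_2\le\sum_i|\langle J_r,x_i\rangle|$. By Minkowski's inequality and (3),
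$$W(Q_0)^{1/p}\le\sum_i\|Jx_i\|_p\le d/Z\le1.\tag{4}$$

## 5. Sampling according to a quadratic form

A few Gaussian vectors cannot estimate all $N$ scores $\ell_r(Q)$ correctly. We show instead that the underestimated rows have negligible total score.

An *ideal $(Q,\tau)$-sample* is specified by numbers $u_r\ge\ell_r(Q)^p$, with $u_r=0$ when $J_r=0$, and an integer $M\ge\max(3,\tau\sum_ru_r)$. It consists of $M$ independent trials. Each trial returns $r$, with weight $1/(\tau u_r)$, with probability $\tau u_r/M$. With the remaining probability it returns nothing.

**Lemma 9.** Suppose $W(Q)\le\bar W$ and $1\le\tau\le Z^{O(1)}$. There is an algorithm with the following properties, outside an event of probability $O(1/Z)$.

- Under a suitable coupling, its output equals an ideal $(Q,\tau)$-sample. The parameters $u$ and $M\le Z^{O(1)}$ are random, but are fixed before the trials.
- It returns $\tilde O(\rho^p\tau\bar W)$ rows.
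- It takes time $O(Lz)+\tilde O(d^\omega+\rho^p\tau\bar W(d+\mu))$.

*Proof.* Write $w_r=\ell_r(Q)^p$. Choose $k=O(L)$ with $\rho^{-k}\tau\bar W\le Z^{-2}$. Compute $P$ with $P^\top QP=I$, draw standard Gaussian vectors $\xi_1,\dots,\xi_k$, and put
$$y_r=\sum_{j=1}^k|\langle J_r,\rho P\xi_j\rangle|^p.$$
Apply Lemma 6 to each vector $\rho P\xi_j$ and add the resulting numbers. This gives $v_r\ge y_r$ with known sum $V=O(\mu/m)\sum_ry_r$. We can draw from $v/V$, which is a mixture of $k$ distributions, and evaluate $v_r$ and $y_r$, in time $\tilde O(m)$.

Run $M=\lceil\tau V\rceil+3$ trials. In each, draw $r$ from $v/V$ and accept it with probability $(\tau V/M)(y_r/v_r)$. An accepted result gets weight $1/(\tau y_r)$. Thus a trial returns $r$ with probability $\tau y_r/M$.

*Coupling.* Call $r$ *bad* if $y_r<w_r$, and let $W_{\rm bad}$ be the sum of $w_r$ over bad results. The variables $\langle J_r,P\xi_j\rangle$, $j\le k$, are independent Gaussians with standard deviation $\ell_r(Q)$. For $r$ to be bad, all of them must have absolute value below $\ell_r(Q)/\rho$. This has probability at most $\rho^{-k}$. Hence $\mathbb E[\tau W_{\rm bad}]\le Z^{-2}$, and $\tau W_{\rm bad}\le1/Z$ except with probability $1/Z$.

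Fix such Gaussian vectors and put $u_r=\max(y_r,w_r)$. Then $\tau\sum_ru_r\le\tau V+1\le M$, so $(u,M)$ specifies an ideal sample. Good results have the same probabilities and weights in the real and ideal trials. Bad results are less likely in the real trials. We can therefore couple the two so that they differ only when an ideal trial returns a bad result. Over all $M$ trials, this has probability at most $\tau W_{\rm bad}\le1/Z$.

*Cost.* Let $q=\ln Z$. By Minkowski's inequality and the Gaussian moment bound,
$$\Bigl\|\sum_ry_r\Bigr\|_{L_q}\le k\rho^p(pq)^{p/2}W(Q).$$
By Markov's inequality, $\sum_ry_r$ exceeds $e$ times this quantity with probability at most $1/Z$. Otherwise $\sum_ry_r=\tilde O(\rho^p\bar W)$ and $M=\tilde O(\rho^p\tau\bar W\mu/m)$.

A Chernoff bound then gives $\tilde O(\rho^p\tau\bar W)$ accepted trials, except with probability $1/Z$. Preprocessing costs $O(kz)+\tilde O(d^\omega)$. Each trial costs $\tilde O(m)$, and writing an accepted row costs $O(d+m)$. ∎

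**Lemma 10.** Suppose $W(Q)\le\bar W$. In time $O(Lz)+\tilde O(\rho^{O(1)}(d^\omega+d\mu))$, with probability $1-O(1/Z)$, one can compute $Q'$ with
$$F(Q)+\delta Q\preceq Q'\preceq3\bigl(F(Q)+\delta Q\bigr).\tag{5}$$

*Proof.* Apply Lemma 9 with $\tau=24\delta^{-1}\ln Z$. Let $\hat F$ be the sum of $\lambda\,\ell_r(Q)^{p-2}J_rJ_r^\top$ over the returned results $r$ and their weights $\lambda$. There are $\tilde O(\rho^{O(1)}d)$ terms. Their scores and their sum are computed by matrix multiplication in batches of $d$ rows, within the stated time.

For an ideal sample, $\mathbb E\hat F=F(Q)$, and each term satisfies
$$\frac{\ell_r(Q)^{p-2}J_rJ_r^\top}{\tau u_r}\preceq\frac Q\tau\preceq\frac{F(Q)+\delta Q}{\tau\delta}.\tag{6}$$
Conjugate by $(F(Q)+\delta Q)^{-1/2}$ and apply (F2) with $\theta=1/2$. Except with probability $2d/Z^2$,
$$\tfrac12\bigl(F(Q)+\delta Q\bigr)\preceq\hat F+\delta Q\preceq\tfrac32\bigl(F(Q)+\delta Q\bigr).$$
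Return $Q'=2(\hat F+\delta Q)$. ∎

## 6. Proofs of Theorems 1 and 2

**Proposition 11.** There is a constant $c=c(p)$ with the following property. For every $\rho\in[2,Z]$, an $\varepsilon$-coreset with $\tilde O(\rho^cs)$ rows can be computed, with probability at least $0.98$, in time $O(L^2z)+\tilde O(\rho^cB)$.

*Proof.* Start from the matrix $Q_0$ of Section 4. Apply Lemma 10 repeatedly to obtain $Q_1,Q_2,\dots$, and stop after $O(L)$ rounds at a matrix $\hat Q$. Then apply Lemma 9 to $\hat Q$, with a rate $\tau$ specified below.

We show that $W(Q_j)\le\bar W$ as long as (5) has held in all earlier rounds, so that every call is valid. We then show that the final ideal sample is a coreset.

**Case $1\le p\le2$.** Here $F$ is monotone. Indeed, increasing $Q$ decreases each $\ell_r(Q)$, and the exponent $p-2$ is nonpositive. Also $F(\kappa Q)=\kappa^{1-p/2}F(Q)$.

Let $Q_*$ be as in (F3), and write $\ell_r^*=\ell_r(Q_*)$. Then $W(Q_*)=\operatorname{tr}I=d$. From $|\langle J_r,x\rangle|\le\ell_r^*\|x\|_{Q_*}$ we get
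$$\|x\|_{Q_*}^2=\sum_r(\ell_r^*)^{p-2}\langle J_r,x\rangle^2\le\|Jx\|_p^p\,\|x\|_{Q_*}^{2-p}.$$
Hölder's inequality gives $\|Jx\|_p^p\le\|x\|_{Q_*}^p\,d^{1-p/2}$. Thus $\|x\|_{Q_*}\le\|Jx\|_p\le\sqrt d\,\|x\|_{Q_*}$. By (3), we have $Q_*\preceq Q_0\preceq\kappa_0Q_*$ with $\kappa_0=Z^{O(1)}$.

Suppose $Q_*\preceq Q_j\preceq\kappa_jQ_*$. Then $W(Q_j)\le d\le\bar W$. Put $\kappa=\max(\kappa_j,36\rho^2)$. By (5) and monotonicity,
$$Q_*=F(Q_*)\preceq Q_{j+1}\preceq\Bigl(3\sqrt\kappa+\frac{\kappa}{2\rho}\Bigr)Q_*\preceq\frac\kappa\rho\,Q_*.$$
So we may take $\kappa_{j+1}=\max(\kappa_j/\rho,\,36\rho)$. After $O(L)$ rounds,
$$Q_*\preceq\hat Q\preceq36\rho\,Q_*.\tag{7}$$

Take $\tau=\rho\,\varepsilon^{-2}\ln^{C+1}Z$, with $C$ from (F3). In the ideal sample, (7) gives $u_r\ge w_r^*/(36\rho)$. Let $U=\sum_ru_r$, and let $K$ be the number of returned rows. Then $K$ is binomial with mean $\tau U\ge\varepsilon^{-2}\ln^{2}Z/36$. Hence $K=(1\pm\varepsilon)\tau U$, except with probability $1/Z$.

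Condition on such a value of $K$. The returned results are independent with distribution $q_r=u_r/U$, and
$$Kq_r\ge\tau u_r/2\ge\varepsilon^{-2}(\ln^{C+1}Z)\,w_r^*/72.$$
Since $K\le M\le Z^{O(1)}$ and $Z\ge Z_0$, (F3) applies. Our weights $1/(\tau u_r)$ equal $(1\pm\varepsilon)/(Kq_r)$. We obtain a $3\varepsilon$-coreset with probability at least $0.99$.

**Case $p>2$.** By (4), $W(Q_0)\le\bar W$. By (5), $Q_{j+1}\succeq\delta Q_j$, so $\ell_r(Q_{j+1})\le\delta^{-1/2}\ell_r(Q_j)$. Also $Q_{j+1}\succeq F(Q_j)$. Therefore
$$W(Q_{j+1})\le\delta^{1-p/2}\sum_r\ell_r(Q_{j+1})^2\,\ell_r(Q_j)^{p-2}=\delta^{1-p/2}\operatorname{tr}\bigl(Q_{j+1}^{-1}F(Q_j)\bigr)\le\delta^{1-p/2}d\le\bar W.$$

Hölder's inequality gives $x^\top F(Q_j)x\le\bar W^{1-2/p}\|Jx\|_p^2$. Hence, by (5),
$$\|x\|_{Q_{j+1}}^2\le3\bar W^{1-2/p}\|Jx\|_p^2+\frac1{2\rho}\|x\|_{Q_j}^2 .$$
Iterate this inequality, starting from (3). After $O(L)$ rounds,
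$$\|x\|_{\hat Q}\le D\|Jx\|_p,\qquad\text{where }D^2=5\bar W^{1-2/p}.$$

Take $\tau=\varepsilon^{-2}D^p\ln^3Z$, and let $P^\top\hat QP=I$. Represent an ideal trial by the random vector
$$X=\Bigl(\frac M{\tau u_r}\Bigr)^{1/p}P^\top J_r$$
if it returns $r$, and by $X=0$ if it returns nothing. Then
$$\|X\|_2^p\le M/\tau,\qquad \mathbb E|\langle X,y\rangle|^p=\|JPy\|_p^p,\qquad \|y\|_2=\|Py\|_{\hat Q}\le D\|JPy\|_p.$$
The empirical average in (F4) is exactly the weighted sum of our sample at $x=Py$. Moreover,
$$\Lambda^2=C_pD^p\ln^2M/\tau=O(\varepsilon^2/\ln Z).$$
For $Z\ge Z_0$, the expected supremum in (F4) is at most $\varepsilon/100$. By Markov's inequality, we obtain an $\varepsilon$-coreset with probability at least $0.99$.

**Accounting.** All other failure probabilities sum to $O(L/Z)\le0.01$. In both cases the final rate satisfies $\tau\bar W=\tilde O(\rho^{O(1)}s)$. There are $O(L)$ calls to Lemma 9, and each spends $O(Lz)$ time on the input. All remaining costs in Lemmas 8–10 are $\tilde O(\rho^{O(1)}B)$. We stop the algorithm if it exceeds these bounds. Replacing $\varepsilon$ by $\varepsilon/3$ completes the proof. ∎

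**Proof of Theorem 2.** Taking $\rho=2$ gives $\tilde O(s)$ rows in time $\tilde O(z+B)$.

For the other bound, put $\theta=\eta/(1+\eta)$ and $\rho=\max(2,Z^{\theta/(c+1)})$. Then $L=O(1)$. Proposition 11 gives a coreset with $\tilde O(\rho^cs)$ rows in time $O(z)+\tilde O(\rho^cB)$.

Its rescaled rows form an explicit matrix, which is a join of one table. Apply Proposition 11 to that matrix, now with parameter $2$. This leaves $\tilde O(s)$ rows and takes further time $\tilde O(\rho^csd+B)$. Using accuracy $\varepsilon/3$ in both stages gives an $\varepsilon$-coreset of $J$ with probability at least $0.96$.

The total time is $O(z+Z^\theta B)$. We have $Z=O(z+B)$, and Young's inequality gives
$$z^\theta B\le z+B^{1/(1-\theta)}=z+B^{1+\eta}.\tag{8}$$
Since also $B^{1+\theta}\le B^{1+\eta}$, the total is $O(z+B^{1+\eta})$. ∎

**Proof of Theorem 1.** Apply Theorem 2 with $p=2$, so that $B=d^\omega+d(d+m)/\varepsilon^2$. Then apply (F5) to its output. Use accuracy $\varepsilon/3$ in each step. The extra time is $\tilde O(B)$, which (8) absorbs. The success probability is at least $0.95$. ∎

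## 7. The remaining results

**Proof of Theorem 3.** A join of two tables is a disjoint union of Cartesian products, one for each key value. Consider one product, with feature vectors $u_1,\dots,u_a$ and $v_1,\dots,v_b$ and means $\bar u,\bar v$. Expanding the square gives
$$\sum_{i,j}\langle u_i+v_j,x\rangle^2=ab\,\langle\bar u+\bar v,x\rangle^2+b\sum_i\langle u_i-\bar u,x\rangle^2+a\sum_j\langle v_j-\bar v,x\rangle^2 .$$

This decomposition also underlies [OVŽ22]. To preserve sparsity, we express the centered sums in a Haar basis. Place the $u_i$ at the leaves of a balanced binary tree. For an internal node, let $I$ and $I'$ be the leaf sets of its children, with means $\bar u_I$ and $\bar u_{I'}$. Applying the usual variance decomposition at each node gives
$$\sum_i\langle u_i-\bar u,x\rangle^2=\sum_{\text{internal nodes}}\frac{|I||I'|}{|I|+|I'|}\,\langle\bar u_I-\bar u_{I'},x\rangle^2 .$$
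Do the same for the $v_j$.

The product is now represented by $a+b-1$ squared linear forms, which become rows of $J'$. Each input nonzero contributes to $O(\log z)$ rows. Computing sparse sums from the bottom up takes $O(z\log z)$ time in total. Since $J'^\top J'=J^\top J$, we have $J'=(J'J^+)J$, so an embedding of $J'$ has the required form $SJ$.

Finally, apply the oblivious embedding of [Coh16] to $J'$. It has $O(\varepsilon^{-2}d\log(2d))$ rows and $O(\varepsilon^{-1}\log(2d))$ nonzeros per column, and it succeeds with probability at least $9/10$. ∎

**Proof of Corollary 4.** The map $\Phi:x\mapsto(e_t)_t$ from Lemma 6 is computed by a linear circuit of size $O(z)$. Reversing the circuit computes $\Phi^\top$. By (1), $J^\top J=\Phi^\top\operatorname{diag}(c_t)\Phi$. Hence $A^\top(b-Ax)$ can be computed in time $O(z+d)$.

Apply Theorem 1 with accuracy $\varepsilon_0=\min(1/4,z^{-\gamma})$ to obtain $SJ$. Form $H=(SA)^\top SA$, restrict to a column basis, and invert $H$. Let $x_0$ minimize $\|SAx-Sb\|_2$. Choose $\gamma>0$, and the constant $\eta$ in Theorem 1, small enough. Young's inequality, as in (8), then bounds the time so far by $O(z+d^{\omega+\eta})$.

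Let $x_*$ be the optimum, with residual norm $\mathrm{OPT}$. By Pythagoras and the embedding property,
$$\|A(x_0-x_*)\|_2^2\le\Bigl(\frac{1+\varepsilon_0}{1-\varepsilon_0}-1\Bigr)\mathrm{OPT}^2\le\mathrm{OPT}^2 .$$

Run the standard iteration $x_{j+1}=x_j+H^{-1}A^\top(b-Ax_j)$. Since $(1-\varepsilon_0)A^\top A\preceq H\preceq(1+\varepsilon_0)A^\top A$, each step multiplies $\|A(x_j-x_*)\|_2$ by at most $\varepsilon_0/(1-\varepsilon_0)\le\sqrt{\varepsilon_0}$. Thus
$$\|Ax_j-b\|_2^2\le(1+\varepsilon_0^{\,j})\,\mathrm{OPT}^2.$$
So $O(1+\log(1/\varepsilon)/\log z)$ steps suffice, and each costs $O(z+d^2)$. ∎

**Proof of Corollary 5.** Project the tables onto their join attributes and run PANDA [ANS17, ANS24]. In time $\tilde O(n^{\mathrm{subw}})$, it computes relations on the bags of $k=O(1)$ tree decompositions. The answer to the query is the union of the $k$ acyclic joins of these bag relations.

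In each decomposition, attach every original table as a leaf below a bag containing its join attributes. Give the bag tuples zero feature vectors. Each result $r$ of the original join then occurs in $\nu(r)\in\{1,\dots,k\}$ of these acyclic joins, and $\nu(r)$ can be found by $O(1)$ lookups.

Let $\Gamma_i$ be the sum of $J_rJ_r^\top/\nu(r)$ over the $i$-th acyclic join, so that $\sum_i\Gamma_i=J^\top J$. Run the algorithm of Proposition 11 on that join with $p=\rho=2$. In the final sample, divide each weight by $\nu(r)$.

Work in the column basis chosen for this join. The weighted Gram matrix of the ideal sample has expectation $\Gamma_i$. Since $Q_*\preceq k\Gamma_i$, (6) and (7) show that each of its terms is at most $72k\,\Gamma_i/\tau$. As $\tau\ge\varepsilon^{-2}\ln^2Z$, (F2) shows that it is a $(1\pm\varepsilon)$ spectral approximation of $\Gamma_i$, except with probability $O(1/Z)$.

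The union of the $k$ samples is the required coreset. The total failure probability is $O(kL/Z)\le1/10$. ∎

**Limits.** Acyclicity cannot simply be dropped from Theorem 1. After adding an all-ones column, an embedding decides whether the join is empty. Linear time for the triangle join would therefore give linear-time triangle detection. We leave open whether the $d^\omega$ term can be removed for three or more tables, and whether $\mu$ can be reduced to $m$ when $p\neq2$.
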